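\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\op}[1]{\textup{\texttt{#1}}}

\title{Dynamic Strings from Scratch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A collection of dynamic strings must allow its members to be cut, pasted and
compared. Lipt\'ak, Masillo and Navarro showed that, in linear space, updates
(including substring reversals and involutions) and substring comparisons can
be done in $\Oh(\log n)$ amortized time, and a longest common prefix of length
$\ell$ can be found in $\Oh(\log n+\log^2\ell)$ amortized time. Here $n$ is the
length of the operands, and answers are correct with high probability. We give
a simpler proof of their theorem that assumes no result on search trees. We
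concatenate by creating one node, split by pairing up the subtrees that hang
off a path, and find longest common prefixes with one exponential search in
base $2^{\lceil\sqrt{\log n}\,\rceil}$ followed by one binary search.
\end{abstract}

\section{Introduction}

In the \emph{dynamic strings} problem, a set of strings changes through edits
and through pieces being moved from one string to another. Between changes, we
are asked to read substrings, to decide whether two substrings are equal, and
to find the longest common prefix (LCP) of two suffixes.

Ropes~\cite{BAP95}, which are binary trees with the text at the leaves, handle
the changes but not the comparisons. Equality tests were studied by Sundar and
Tarjan~\cite{SuT94}, Mehlhorn et al.~\cite{MSU97} and Alstrup et
al.~\cite{ABR00}. This line of work led to the optimal structure of
Gawrychowski et al.~\cite{GKKLS18}, which is based on hierarchical parsing and
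has constant query time and, with high probability (whp), logarithmic update
time. Gawrychowski et al.\ also pointed out an easier route when rare errors
are acceptable: store fingerprints in the nodes of a balanced tree. The direct
way to compute an LCP then takes $\Oh(\log^2 n)$ time.

Lipt\'ak, Masillo and Navarro~\cite{LMN} took that route with splay
trees~\cite{ST85} and reduced the LCP time to $\Oh(\log n+\log^2\ell)$, a bound
known earlier for static grammar-compressed strings~\cite{BCCG}. Their proof
imports the access lemma and the balance theorem for splay trees, and reopens
the proof of the former to allow a modified zig-zig step. To compute an LCP,
they bound its length by repeated squaring, cut out two windows of that length,
and search inside the windows. This leaves a term $\Oh(\log n\log\log\ell)$,
which they remove with a second level of windows and a case distinction at
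length $2^{\log^{2/3}n}$ (``hitting twice''). Recently, Kaneda, Arimura and
Inenaga~\cite{KAI26} obtained worst-case bounds and full persistence. They cite
the algorithms for splitting and joining AVL trees, and reuse the two-level LCP
algorithm together with its analysis.

\paragraph{Our contribution.}
We prove the theorem of Lipt\'ak et al.\ from first principles, with three
simplifications.
\begin{enumerate}
\item \emph{One level of windows.} The plan of bounding, cutting and searching
is theirs. Our observation is that an ordinary exponential search already gives
a good enough bound, provided its base is about $2^{\sqrt{\log n}}$. Repeated
squaring and the second level disappear, and the analysis takes a few lines
(Lemma~\ref{lem:lcp}).
\item \emph{No search-tree theory.} Our ropes have no balance condition and no
rotation cases, and one short induction proves their efficiency
(Lemma~\ref{lem:gather}). The tools are classical. The potential is that of
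Sleator and Tarjan~\cite{ST85}, and the pairing pass and its analysis are
adapted from the pairing heap of Fredman et al.~\cite{FSST86}. The resulting
split is a relative of top-down splaying.
\item \emph{No lazy marks.} For reversals and involutions we keep four images
of each string. Lipt\'ak et al.\ mention this option and set it aside on
practical grounds. It costs only a constant factor, and it leaves the rest of
the proof untouched.
\end{enumerate}

\paragraph{Operations supported.}
The main result of~\cite{LMN} is stated there as a list of operations. We prove
all of it.

\begin{theorem}\label{thm:main}
An initially empty collection of strings can be maintained in $\Oh(N)$ space,
where $N$ is its current total length, with the following amortized times. Here
$n$ is the total length of the dynamic strings named in the operation, and $f$
is a fixed involution of the alphabet.
\begin{center}\upshape\small
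\begin{tabular}{lll}
\hline
Operation & Effect & Time\\
\hline
$\op{make-string}(w)$ & add a copy of the plain string $w$ & $\Oh(|w|)$\\
$\op{access}(s,i)$ & report $s[i]$ & $\Oh(\log n)$\\
$\op{retrieve}(s,i,j)$ & report $w=s[i..j]$ & $\Oh(|w|+\log n)$\\
$\op{substitute}(s,i,c)$ & $s\gets s[..i-1]\,c\,s[i+1..]$ & $\Oh(\log n)$\\
$\op{insert}(s,i,c)$ & $s\gets s[..i-1]\,c\,s[i..]$ & $\Oh(\log n)$\\
$\op{delete}(s,i)$ & $s\gets s[..i-1]\,s[i+1..]$ & $\Oh(\log n)$\\
$\op{introduce}(s_1,i,s_2)$ & $s_1\gets s_1[..i-1]\,s_2\,s_1[i..]$, consuming $s_2$ & $\Oh(\log n)$\\
$\op{extract}(s,i,j)$ & move $s[i..j]$ into a new string & $\Oh(\log n)$\\
$\op{equal}(s_1,i_1,s_2,i_2,k)$ & is $s_1[i_1..i_1+k-1]=s_2[i_2..i_2+k-1]$? & $\Oh(\log n)$\\
$\op{lcp}(s_1,i_1,s_2,i_2)$ & report the LCP length $\ell$ of $s_1[i_1..]$ and & $\Oh(\log n+\log^2\ell)$\\
 & $s_2[i_2..]$, and their lexicographic order & \\
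$\op{reverse}(s,i,j)$ & reverse $s[i..j]$ & $\Oh(\log n)$\\
$\op{map}(s,i,j)$ & apply $f$ to each symbol of $s[i..j]$ & $\Oh(\log n)$\\
\hline
\end{tabular}
\end{center}
The queries \op{equal} and \op{lcp}, in which $s_1$ and $s_2$ may be the same
string, are correct whp. All other operations are always correct.
\end{theorem}

The proof occupies Sections~\ref{sec:basic}--\ref{sec:ext}.
Section~\ref{sec:circ} derives the extensions to circular and infinite periodic
strings.

\section{Basic concepts}\label{sec:basic}

\paragraph{Strings.}
Positions start at $1$. The substring $s[i..j]$ is empty if $i>j$, and an
omitted endpoint stands for the corresponding end of $s$. Logarithms are
binary, and inside $\Oh(\cdot)$ they are taken to be at least $1$. The machine
model is that of~\cite{LMN}: a RAM with words of $\Theta(\log M)$ bits, where
$M$ is a fixed upper bound on $N$. Symbols are positive integers bounded by a
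polynomial in $M$, and $f$ is evaluated in constant time. ``Whp'' means with
probability at least $1-M^{-\gamma}\ge 1-N^{-\gamma}$, for a constant $\gamma$
of our choice.

\paragraph{Karp--Rabin fingerprinting.}
We use the polynomial form of the fingerprints of~\cite{KR87}. Fix a prime
$p=M^{\Oh(1)}$ that exceeds $4M^{\gamma+2}$ and every symbol. Draw $b$ uniformly
from $\mathbb Z_p$, independently of the operations; this is our only random
choice. Working in $\mathbb Z_p$, define the \emph{fingerprint}
$\kappa(s)=\sum_{i}s[i]\,b^{|s|-i}$ and the \emph{summary}
$(|s|,\kappa(s),b^{|s|})$ of $s$. As $\kappa(st)=\kappa(s)\,b^{|t|}+\kappa(t)$,
the summaries of $s$ and $t$ give that of $st$ in constant time.

\begin{lemma}\label{lem:kr}
Let $u$ and $v$ be strings of the same length $m\le 2M$. Whp, for all $k\le m$
at once, $\kappa(u[..k])=\kappa(v[..k])$ holds if and only if $u[..k]=v[..k]$.
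\end{lemma}
\begin{proof}
If $u[..k]\ne v[..k]$, the difference of their fingerprints is a nonzero
polynomial in $b$ of degree less than $m$, so it has fewer than $m$ roots.
Summing over $k$, the failure probability is at most $m^2/p\le M^{-\gamma}$.
\end{proof}

\section{Our data structure and standard operations}\label{sec:std}

\subsection{The data structure}

A \emph{rope} is either empty or a binary tree in which every inner node has
two children and every leaf holds one symbol. A node $x$ spells the string
formed by the leaves below it, and stores the summary of that string. We write
$|x|$ for its length and identify a rope with its root. Each dynamic string is
kept in a rope of arbitrary shape. A rope of length $n\ge1$ has $2n-1$ nodes,
so the space is $\Oh(N)$.

The amortized time of an operation is its actual time plus the change in
\[
\Phi=\sum_{x\text{ an inner node of some rope}}\log|x| .
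\]
Since $\Phi$ starts at $0$ and is never negative, the total amortized time
bounds the total actual time. Ropes are manipulated through two primitives,
both of which consume their arguments.

\paragraph{Concatenating.}
The rope $x\cdot y$ is a new node with children $x$ and $y$; if one operand is
empty, it is just the other operand. This takes constant time and raises $\Phi$
by $\Oh(\log(|x|+|y|))$.

\paragraph{Splitting.}
We first say how to combine a list of nonempty ropes. We concatenate them in
pairs and chain the pairs:
\[
\op{gather}(A_1,\dots,A_a)=
\begin{cases}
A_1 & \text{if } a=1,\\
A_1\cdot A_2 & \text{if } a=2,\\
(A_1\cdot A_2)\cdot\op{gather}(A_3,\dots,A_a) & \text{if } a\ge3.
\end{cases}
\]
Now suppose we must cut a rope $x$ after its $i$th symbol, where $0<i<|x|$ (the
other cases are trivial). Start with the list $(x)$. While the cut lies
strictly inside a member of the list, replace that member by its two children
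and free its root. We end with a list
\[
A_1,\dots,A_a\ \big|\ B_d,\dots,B_1 ,
\]
where the bar marks the cut. The left result is $\op{gather}(A_1,\dots,A_a)$.
The right result is built from $B_1,\dots,B_d$ by the mirror image of
\op{gather}, which swaps the operands of every concatenation.

\begin{lemma}\label{lem:gather}
Let $S_j=|A_j|+\dots+|A_a|$. Then $\op{gather}(A_1,\dots,A_a)$ raises $\Phi$ by
at most
\[
\sum_{j=1}^{a-1}\log S_j+2\log S_1+2-a .
\]
\end{lemma}
\begin{proof}
For $a=1$ and $a=2$ the increase is $0$ and $\log S_1$, respectively, and the
bound holds. For $a\ge3$ we create nodes of lengths $S_1$ and $S_1-S_3$, besides
those of the recursive call. By induction the increase is at most
\[
\log S_1+\log(S_1-S_3)+\sum_{j=3}^{a-1}\log S_j+2\log S_3+4-a .
\]
From $4(S_1-S_3)S_3\le S_1^2$ and $S_3\le S_2$ we get
$\log(S_1-S_3)+2\log S_3\le\log S_2+2\log S_1-2$. Substituting this gives the
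claim.
\end{proof}

\begin{lemma}\label{lem:split}
Splitting a rope $x$ takes $\Oh(\log|x|)$ amortized time.
\end{lemma}
\begin{proof}
The split frees a path of $k=a+d-1$ nodes. It takes $\Oh(k)$ time, which is at
most $k$ in suitable units. The last freed node is the parent of $A_a$ and
$B_d$, and each other freed node is the parent of exactly one of
$A_1,\dots,A_{a-1},B_1,\dots,B_{d-1}$. The parent of $A_j$ reaches across the
cut, so its length is at least $S_j$. Freeing these parents therefore pays for
the sum $\sum_{j<a}\log S_j$ in Lemma~\ref{lem:gather}, and the same holds on
the right side. Hence the amortized time is at most
\[
k+(2\log|x|+2-a)+(2\log|x|+2-d)=4\log|x|+3. \qedhere
\]
\end{proof}

From now on we only split, concatenate, create leaves and discard leaves, so
$\Phi$ will not be needed again.

\subsection{Creating a new dynamic string}

For $\op{make-string}(w)$ with $|w|\ge2$, build ropes for the two halves of $w$
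recursively and concatenate them. The amortized time for length $m$ satisfies
$T(m)=T(\lfloor m/2\rfloor)+T(\lceil m/2\rceil)+\Oh(\log m)$, so $T(m)=\Oh(m)$.

\subsection{Editing, introducing and extracting}

For \op{extract}, split at both ends of the range and concatenate the two outer
parts. For \op{introduce}, split $s_1$ and concatenate its two parts with $s_2$
between them. To \op{insert} is to introduce a new leaf, to \op{delete} is to
extract a leaf and discard it, and to \op{substitute} is to do both. Each of
these takes $\Oh(1)$ primitives, hence $\Oh(\log n)$ amortized time.

\subsection{Substring retrieval and equality}

To inspect a substring $w$, split at both of its ends, examine the middle rope,
and concatenate the three parts again. For \op{access} and \op{retrieve} we
list the leaves of the middle rope, in $\Oh(|w|)$ additional time. For
\op{equal} we read the fingerprint at its root. We do this for the two
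substrings, one after the other, and compare. The answer is correct whp by
Lemma~\ref{lem:kr}, and a negative answer is always correct.

\section{Extended operations}\label{sec:ext}

\subsection{Longest common prefixes}\label{sec:lcp}

Consider $\op{lcp}(s_1,i_1,s_2,i_2)$. Let $n=|s_1|+|s_2|$, let $n'\ge1$ be the
length of the shorter suffix, and let
\[
q=\bigl\lceil\sqrt{\log n}\,\bigr\rceil,\qquad\text{so that}\qquad
\log n\le q^2\le4\log n .
\]
A length $k$ \emph{passes} if $k\le n'$ and $\op{equal}(s_1,i_1,s_2,i_2,k)$
answers yes; otherwise it \emph{fails}.

\begin{enumerate}
\item Try the lengths $2^q,2^{2q},2^{3q},\dots$ until one fails, say $2^{rq}$.
Let $m=\min(2^{rq},n')$, and call the first $m$ positions of each suffix its
\emph{window}.
\item Split at each of the four window boundaries, except those that lie
strictly inside a window. Each window is now contained in a rope of length at
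most $2m$, which consists of that window alone or, if the windows overlap in
the same string, of their union.
\item Binary search between the last length that passed ($0$ if $r=1$) and
$2^{rq}$, to find an $\ell$ such that $\ell$ passes and $\ell+1$ fails. Every
call to \op{equal} compares prefixes of the windows, so we run it on the short
ropes of Step~2.
\item Undo the splits by concatenation and return $\ell$. If $\ell=n'$, order
the suffixes by length. Otherwise order them by $s_1[i_1+\ell]$ and
$s_2[i_2+\ell]$.
\end{enumerate}

\begin{lemma}\label{lem:lcp}
The algorithm is correct whp. It takes $\Oh(\log n+\log^2\ell)$ amortized time,
where $\ell$ is the value returned.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:kr} to the first $n'$ symbols of the two suffixes. Whp the
lengths that pass are exactly the lengths of common prefixes, and then the
answer is correct.

Computing $q$ and running Steps 1, 2 and 4 takes $\Oh(r\log n)=\Oh(rq^2)$
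amortized time. Step~3 makes at most $rq$ tests on ropes of length at most
$2^{rq+1}$, each in $\Oh(rq)$ amortized time. The total is thus $\Oh((rq)^2)$.
If $r=1$, this is $\Oh(\log n)$. If $r\ge2$, then $\ell\ge2^{(r-1)q}$, so
$rq\le2\log\ell$ and the total is $\Oh(\log^2\ell)$.
\end{proof}

\subsection{Substring reversals and involutions}

Let $\rho$ reverse a string, and let $\varphi$ apply $f$ to each of its
symbols. These are commuting involutions, so the four-element group
$G=\{1,\rho,\varphi,\rho\varphi\}$ acts on strings. We now store each string
$s$ as a quadruple of separate ropes $(R_g)_{g\in G}$, where $R_g$ spells
$g(s)$. Queries use only $R_1$, and \op{make-string} builds all four ropes.

For $g\in\{1,\varphi\}$ we have $g(st)=g(s)g(t)$, and for the other two
elements $g(st)=g(t)g(s)$. So we can concatenate quadruples rope by rope,
swapping the operands in the latter case. Likewise we can split a quadruple
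after position $i$, using position $|s|-i$ and swapping the results in the
latter case. All the updates of Section~\ref{sec:std} therefore work on
quadruples, at four times the cost.

For $h\in G$, the quadruple of $h(s)$ is $(R_{gh})_{g\in G}$, which we obtain
by permuting four pointers. To \op{reverse} or \op{map} a range, split at both
of its ends, apply $\rho$ or $\varphi$ to the middle part in this way, and
concatenate. This takes $\Oh(\log n)$ amortized time and completes the proof of
Theorem~\ref{thm:main}. \qed

\section{Circular strings and omega extension}\label{sec:circ}

One split and one concatenation rotate a string. A range that wraps around the
end of a circular string can thus be turned into an ordinary range before we
read or update it.

Lipt\'ak et al.\ also compare substrings of $s^\omega=sss\cdots$, which include
the circular substrings of $s$. Like them, we use a consequence of the theorem
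of Fine and Wilf~\cite{FW65}: if $u^\omega$ and $v^\omega$ agree on their first
$|u|+|v|$ symbols, they are equal. So every comparison length can be capped at
$n=|s_1|+|s_2|\le2M$.

\paragraph{Equality.}
A substring of $s^\omega$ of length $k$ has the form $v^e\,v[..j]$ for a
rotation $v$ of $s$. We read the summaries of $v$ and $v[..j]$ from the rope,
and obtain that of $v^e$ by binary powering. This takes $\Oh(\log(|s|+k))$
amortized time, so \op{equal} still takes $\Oh(\log n)$.

The same time suffices to decide whether $u^\omega=v^\omega$ for two nonempty
substrings $u,v$ of omega extensions. This holds if and only if
$uv=vu$~\cite{Lot83}. For $\delta=|v|-|u|\ge0$, that amounts to the three
equalities $u=v[..|u|]$, $v[..\delta]=v[|u|+1..]$ and $v[\delta+1..]=u$.

\paragraph{Longest common prefixes.}
Set $n'=n$. If $n$ passes, the LCP is infinite. Otherwise run the algorithm of
Section~\ref{sec:lcp}, reading the windows circularly and changing Step~2 as
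follows. A rope of length at most $2m$ is left alone. A longer rope has a
position that lies in neither window; rotate that position to the front, so
that no window wraps around, and split as before. Step~4 also undoes the
rotation. The tests cost $\Oh(\log n)$ in Step~1 and $\Oh(rq)$ in Step~3, so
the proof of Lemma~\ref{lem:lcp} again gives
$\Oh(\log n+\log^2\ell)$.\footnote{This is the bound for linear strings, as
announced in Section~5 of the arXiv version of~\cite{LMN}. The appendix there
states the time without the term $\log^2\ell$. We read this as a slip, since it
runs their usual LCP algorithm, and we do not claim that stronger bound.}

\section{Conclusion}

The time bounds of Theorem~\ref{thm:main} rest on two short calculations.
Pairing up the subtrees along a path releases enough potential to pay for the
path. With base $2^q$ and $q^2=\Theta(\log n)$, both phases of the LCP search
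fit in the same budget $\Oh((rq)^2)$. The second calculation uses nothing about
ropes beyond logarithmic-time splitting, concatenation, access and equality.
Lemma~\ref{lem:lcp} can therefore replace the two-level search both in the
splay trees of~\cite{LMN} and, with worst-case time, in the AVL trees
of~\cite{KAI26}.

\end{document}
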